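\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Triangle-free planar graphs with the largest fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák, Masařík, Musílek and Pangrác proved that outside one infinite class, planar triangle-free graphs on $n$ vertices have independence number at least $(n+2)/3$. We prove the optimal fractional strengthening: for $n\ge3$, these graphs are $(3k-1:k)$-colorable with $k=\lfloor n/3\rfloor$. We also show that plane triangle-free graphs without separating $4$-cycles have fractional chromatic number bounded away from $3$. This confirms conjectures of Dvořák and Mnich and of Dvořák, Sereni and Volec.
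\end{abstract}

Gr\"otzsch~\cite{Gr} proved that three colors suffice for any planar triangle-free graph $G$, so $\alpha(G)\ge n/3$ when $G$ has $n$ vertices. Steinberg and Tovey~\cite{ST} raised the bound to $(n+1)/3$. This value is attained by an infinite class $\G$ going back to Jones~\cite{Jo} (see Definition~\ref{def-G}), and by no other graphs.

\begin{theorem}[Dvořák, Masařík, Musílek and Pangrác~\cite{DMMP}]\label{thm-old}
Every $n$-vertex planar triangle-free graph $G\notin\G$ satisfies $\alpha(G)\ge(n+2)/3$.
\end{theorem}

A \emph{set coloring} assigns sets to vertices so that adjacent vertices receive disjoint sets. It is an \emph{$(a:b)$-coloring} if it uses $b$-element subsets of $\{1,\ldots,a\}$, and the \emph{fractional chromatic number} $\chi_f(G)$ is the least possible ratio $a/b$. By linear programming duality, $\chi_f(G)\le 1/p$ if and only if for all positive vertex weights, some independent set carries a $p$-fraction of the total weight. Equivalently, some random independent set contains each vertex with probability at least $p$.

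It was suggested in~\cite{DMMP} that $\chi_f(G)\le 3-3/(n+1)$ might hold for all planar triangle-free graphs. We prove this, together with the best possible bound for the graphs outside $\G$.

\begin{theorem}\label{thm-main}
Let $k\ge1$ be an integer. A planar triangle-free graph with at most $3k+2$ vertices is $(3k-1:k)$-colorable, unless it belongs to $\G$ and has exactly $3k+2$ vertices.
\end{theorem}

\begin{corollary}\label{cor-main}
Let $G$ be a planar triangle-free graph with $n\ge3$ vertices. If $G\in\G$, then $\chi_f(G)=3-3/(n+1)$. Otherwise,
$$\chi_f(G)\le 3-\frac1{\lfloor n/3\rfloor},$$
and this bound is attained for every $n$.
\end{corollary}

For $G\notin\G$ we get $\alpha(G)\ge n/\chi_f(G)>(n+1)/3$, so Theorem~\ref{thm-old} is the case of equal weights. Our second result shows that, up to a constant factor, $n$ can be replaced by the number of vertices needed to destroy the separating $4$-cycles. (A cycle is \emph{separating} if there are vertices strictly on both of its sides.)

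\begin{theorem}\label{thm-sep}
There exists $\delta>0$ such that if $G$ is a plane triangle-free graph and some set of at most $t$ vertices meets all its separating $4$-cycles, then $\chi_f(G)\le 3-\delta/(t+1)$.
\end{theorem}

The class $\G$ shows that the order of magnitude in $t$ is optimal. Our $\delta$ is extremely small, and we do not determine its best value.

We now compare these statements with earlier work. For equal weights, Dvořák and Mnich~\cite{DM} and Dvořák and Venters~\cite{DV} described the approximate structure of planar triangle-free graphs with independence number close to $n/3$. For arbitrary weights, Dvořák, Sereni and Volec~\cite{DSV} proved $\chi_f\le 3-3/(3n+1)$, and $\chi_f\le3-3/(n+1)$ when the maximum degree is at most four. The best general bound we know of is $3-3/(2n+1)$, by Dvořák and Hu~\cite{DH}. The case $t=0$ of Theorem~\ref{thm-sep} was conjectured in~\cite{DSV}, and for graphs of girth at least five in~\cite{DM}. It was known for maximum degree at most four~\cite{DSV}, and for girth at least five with $\delta$ depending on the maximum degree~\cite{DH}.

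Theorem~\ref{thm-main} is proved in Sections~\ref{sec-ext}--\ref{sec-excl}. We use the same reductions as~\cite{DSV}, but we lose fewer colors in one of them, and we exploit the fact that a minimum counterexample has $2\pmod 3$ vertices. The remaining sections prove Theorem~\ref{thm-sep}. As in~\cite{DH}, we give an extra color to many distant vertices. To handle large degrees, we cut the graph into parts attached along at most two vertices, and control the probability that both of them are in the independent set.

\section{The extremal graphs}\label{sec-ext}

All graphs are simple, and parallel edges arising from identifications are suppressed. The operation below is the path--diamond replacement of~\cite{DMMP}.

\begin{definition}\label{def-G}
Let $\G_1=\{K_2\}$ and $\G_2=\{C_5\}$. For $k\ge2$, the members of $\G_{k+1}$ arise from those of $\G_k$ by choosing a vertex $u$ of degree two, adding a vertex $u'$ with the same two neighbors, and joining $u$ to $u'$ by a new path of length three. Let $\G=\bigcup_k\G_k$.
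\end{definition}

For $k\ge2$, a graph in $\G_k$ has $3k-1$ vertices, $5k-5$ edges, $k-2$ cycles of length four, and independence number $k$ (see~\cite{DMMP} for the last claim). An \emph{ear} is a pair of adjacent vertices of degree two, and an \emph{end} consists of an ear and its two neighbors. Induction gives the following for $k\ge3$. A graph in $\G_k$ has exactly four vertices of degree two, which form two ears at distance $k$. The neighbors of the ears have degree three, and the two ends are at distance $k-2$.

The only graph $J_3\in\G_3$ consists of a cycle $abcd$ and paths $app'c$ and $bqq'd$. The only graph $J_4\in\G_4$ consists of paths $a_1y_1y_2a_2$ and $b_1y_3y_4b_2$, a vertex $x$ adjacent to $a_1,a_2,b_1,b_2$, and an edge $ss'$ with $s$ adjacent to $a_1,a_2$ and $s'$ adjacent to $b_1,b_2$.

\section{Reducible configurations}

Call a graph \emph{$k$-good} if it is $(3k-1:k)$-colorable. An \emph{$\ell$-face} is a face whose boundary is an $\ell$-cycle. We need three known results, all of which are also used in~\cite{DSV}.

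\begin{lemma}[Steinberg and Tovey~\cite{ST}]\label{lem-mono}
If $v$ has degree at most three in a planar triangle-free graph, then some $3$-coloring gives all neighbors of $v$ the same color.
\end{lemma}

Thus we can add three new colors to any set coloring so that $v$ gains two colors and every other vertex gains one. We call this \emph{boosting $v$}. In particular, a $k$-good planar triangle-free graph is $(k+1)$-good.

\begin{lemma}[Klostermeyer and Zhang~\cite{KZ}]\label{lem-fold}
Every $\ell$-face with $\ell\ne5$ in a plane triangle-free graph can be \emph{folded}: some two vertices at distance two along its boundary can be identified without creating a triangle.
\end{lemma}

\begin{lemma}[Dvořák, Kawarabayashi and Thomas~\cite{DKT}]\label{lem-safe}
Let $G$ be a plane triangle-free graph of minimum degree at least three with only $5$-faces. Then $G$ has a face $v_1\ldots v_5$ such that $v_1,\ldots,v_4$ have degree three, their neighbors $x_1,\ldots,x_4$ outside the face are distinct, and identifying $x_2$ with $v_5$ and $x_3$ with $x_4$ in $G-\{v_1,\ldots,v_4\}$ gives a loopless planar triangle-free graph $G'$.
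\end{lemma}

\begin{lemma}\label{lem-red}
Let $G$ be a plane triangle-free graph and let $j\ge1$.
\begin{itemize}
\item[(a)] If $v$ has degree two and $G-v$ is $j$-good, then $G$ is $(j+1)$-good.
\item[(b)] If $G'$ is as in Lemma~\ref{lem-safe} and is $j$-good, then $G$ is $(j+2)$-good.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Give $v$ any $j-1$ of the $3j-1$ colors that do not appear on its neighbors, and boost $v$.

(b) Color $G-\{v_1,\ldots,v_4\}$ according to $G'$. Let $A$ be the set on $x_3$ and $x_4$, and $B$ the set on $x_2$ and $v_5$. Give $v_1$ any $j-1$ colors that appear neither in $B$ nor on $x_1$. Give $v_2$ the set $C$ of the $j$ colors that appear neither in $B$ nor on $v_1$. The sets $B\setminus A$ and $C\setminus A$ are disjoint and have size at most $j$. Hence the $2j-1$ colors outside $A$ can be split between $v_3$ and $v_4$ so that $v_3$ gets all of $B\setminus A$, $v_4$ gets all of $C\setminus A$, and neither gets more than $j$. Now every vertex has $j$ colors, except that $v_1$ and one of $v_3,v_4$ have $j-1$. Boost these two vertices.
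\end{proof}

\section{Excluding a counterexample}\label{sec-excl}

In this section, $G$ is a plane counterexample to Theorem~\ref{thm-main} with $k$ minimum, and subject to that with the number $n$ of vertices minimum. We have $k\ge2$, since $C_5$ is the only non-bipartite triangle-free graph with at most five vertices. Note that $G$ has no homomorphism to a planar triangle-free graph with fewer vertices.

\begin{lemma}
All faces of $G$ are $5$-faces, $n=3k+2$, and $|E(G)|=5k$. Moreover, $G$ has a vertex of degree two.
\end{lemma}
\begin{proof}
Colorings of blocks can be combined by permuting colors, so $G$ is $2$-connected. By Lemma~\ref{lem-fold}, it has only $5$-faces. Euler's formula gives $3|E(G)|=5(n-2)$, and so $n\equiv2\pmod3$. If $n\le3k-1$, then $G$ is not $(k-1)$-good and hence belongs to $\G_k$. But then deleting a vertex of degree two leaves a $(k-1)$-good graph, contrary to Lemma~\ref{lem-red}(a). Thus $n=3k+2$ and $|E(G)|=5k$.

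Suppose that $G$ has minimum degree at least three, so that $n\ge20$. The graph $G'$ of Lemma~\ref{lem-safe} has $3k-4$ vertices and is not $(k-2)$-good. Hence $G'\in\G_{k-1}$, and it has $5k-10$ edges. Before parallel edges are suppressed, there are $5k-9$ edges, and only $x_1$ can have degree less than three. Just one edge is suppressed, so $G'$ has at most three vertices of degree two. However, graphs in $\G_{k-1}$ have four.
\end{proof}

A vertex of degree one can always be added to a $(k-1)$-good graph. So Lemma~\ref{lem-red}(a) and the minimality of $k$ imply the following.
\begin{itemize}
\item[($*$)] If $D$ is a vertex of degree two or an ear of $G$, then $G-D$ is not $(k-1)$-good. Hence every planar triangle-free graph with at most $3k-1$ vertices to which $G-D$ has a homomorphism belongs to $\G_k$.
\end{itemize}
In explicit colorings, we write $12$ for $\{1,2\}$, and so on.

\begin{lemma}
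The graph $G$ has an ear.
\end{lemma}
\begin{proof}
Suppose not, and let $v$ have degree two. Its neighbors have degree at least three and $G$ is triangle-free, so the two faces at $v$ merge into a $6$-face $Q$ of $G-v$. Fold $Q$, and then fold the resulting $4$-face. By ($*$), we obtain a graph $J\in\G_k$. The six edges of $Q$ merge in pairs and form a tree $T\subseteq J$ with three edges. Since $|E(G-v)|=|E(J)|+3$, no other edges merge. Thus the vertices outside $T$ have the same degrees in $J$ and in $G$, and $T$ meets every ear of $J$. This implies $k\le3$.

If $k=2$, then $G-v$ consists of a cycle $t_1\ldots t_6$ and a vertex $y$ adjacent to $t_1$ and $t_4$. The neighbors of $v$ are opposite on the cycle, and as $G$ has no ear, we can assume that they are $t_2$ and $t_5$. Giving $t_1,\ldots,t_6,y,v$ the sets $12,34,15,23,14,35,45,25$ shows that $G$ is $2$-good, a contradiction.

If $k=3$, then by symmetry $T$ is the path $pabq$ in $J_3$, and $Q=pa'b'qb''a''$ with $a'$ adjacent to $d$. If $b'$ were adjacent to $c$, then $G-v$ would be a subdivision of $K_{3,3}$ with parts $\{a',c,q\}$ and $\{b',d,p\}$. So $b''$ is adjacent to $c$, and the following coloring of $G-v$ contradicts ($*$).
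\[
\begin{array}{cccccccccc}
p&a'&b'&q&b''&a''&c&d&p'&q'\\
24&15&24&13&45&13&12&34&35&25
\end{array}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\{z_1,z_2\}$ be an ear of $G$ with neighbors $u_1,u_2$, and let $H=G-\{z_1,z_2\}$. As $G\neq C_5$, the two faces at the ear merge into a $4$-face of $H$ in which $u_1$ and $u_2$ are opposite. If both have degree three in $G$, then $H$ maps to $H-u_2$. Then $H-u_2\in\G_k$ by ($*$), and $G\in\G_{k+1}$, a contradiction. So no ear of $G$ has two neighbors of degree three.

Fold the $4$-face. By ($*$), we get $J\in\G_k$. The face becomes a path $T=t_0t_1t_2$, where $t_1$ has two preimages, and by counting, no edges outside the face merge. If a preimage of $t_1$ has degree two in $H$, then it is $u_1$ or $u_2$, as otherwise we could map it to the other preimage and $G$ would map to a smaller graph. In particular, $t_1$ has degree at least three in $J$, since otherwise $u_1$ and $u_2$ both have degree three in $G$. Hence $k\ge3$. An end of $J$ disjoint from $T$ would give an ear of $G$ with two neighbors of degree three. So $T$ meets both ends, and $k\le4$.

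Suppose that $J=J_3$. By symmetry, $T$ is $bad$ or $pab$. Then $G$ arises from $J_3$ by adding a vertex $a'$ adjacent to $t_0$ and $t_2$ and a path $az_1z_2a'$. If $T=bad$, then sending $a',z_1,z_2$ to $c,p,p'$ maps $G$ to $J_3$, a contradiction. If $T=pab$, then sending $c,p,a',z_1,z_2$ to $a,b,q,d,q'$ maps $G-p'$ to the $5$-cycle $abqq'd$, contrary to ($*$).

Hence $J=J_4$, and by symmetry $T=a_1xb_1$. Let $x'$ and $x''$ be the preimages of $x$, with $x'$ adjacent to $a_2$. Suppose that $x'$ is also adjacent to $b_2$. Then sending $a_2$ to $a_1$ maps $G-\{y_1,y_2\}$ to $G-\{y_1,y_2,a_2\}$. This graph has $11$ vertices, of which $s,y_3,y_4,z_1,z_2$ have degree two. So it is not $J_4$, contrary to ($*$). Therefore $x''$ is adjacent to $b_2$, and the following $(8:3)$-coloring of $H$ contradicts ($*$).
\[
\begin{array}{cccccccccccc}
s&s'&x'&x''&a_1&a_2&b_1&b_2&y_1&y_2&y_3&y_4\\
123&456&124&145&678&567&378&237&125&348&124&568
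\end{array}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
The upper bounds follow from Theorem~\ref{thm-main}. A graph in $\G_k$ has $\chi_f\ge(3k-1)/k$, because its independence number is $k$. Adding one, two or three isolated vertices to it shows that the second bound is attained.
\end{proof}

\section{Facial $4$-cycles}

We turn to Theorem~\ref{thm-sep}, and first remove most $4$-cycles. Drawings are now on the sphere. The \emph{wheel} consists of a $4$-cycle $a_1a_2a_3a_4$ (the \emph{rim}), a vertex $z$ (the \emph{hub}), and four paths $zb_ia_i$ (the \emph{spokes}).

\begin{definition}
Plane graphs of girth at least five and the wheel are \emph{assemblies}. So is every graph obtained by gluing two assemblies along the boundaries of a $5$-face of each.
\end{definition}

The graphs from which an assembly is built are its \emph{nodes}, and they form a tree decomposition. By inserting copies of $C_5$, we assume that all four $5$-faces of each wheel are glued to nodes of girth five.

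An assembly is triangle-free, and each of its $4$-cycles is a rim. Indeed, if gluing along a cycle $K$ created a $4$-cycle, then one side would contain a $4$-cycle sharing two consecutive edges with $K$. By induction this is a rim. As it and $K$ both bound faces of that side, it has a vertex of degree two, which is impossible. For the same reason, two vertices of an assembly have at most two common neighbors.

\begin{lemma}\label{lem-assembly}
Every plane triangle-free graph without separating $4$-cycles has a homomorphism to an assembly.
\end{lemma}
\begin{proof}
We assume only that each $4$-cycle of the plane triangle-free graph $G$ has a closed side in which the subgraph drawn is bipartite. By induction on $|V(G)|$, we find a homomorphism that takes distinct $5$-faces onto distinct $5$-faces. We can assume that $G$ is not bipartite and contains a $4$-cycle. If a $4$-cycle is separating, retract its bipartite side onto it and use induction. If a $5$-cycle is separating, apply induction to both sides and glue the results. So all cycles of length four or five bound faces, and consequently $G$ contains no $K_{2,3}$.

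Let $a_1a_2a_3a_4$ be a $4$-face. If identifying $a_1$ with $a_3$ preserves the assumptions, we use induction. Otherwise, $G-\{a_2,a_4\}$ has a path $P$ from $a_1$ to $a_3$ that turns into a triangle, or into a $4$-cycle with no bipartite side. Likewise, there is such a path $P'$ from $a_2$ to $a_4$. By planarity, they share a vertex $z$.

Suppose that $z$ is adjacent to $a_1$. Then it is adjacent to neither $a_2$ nor $a_4$, so $P'=a_2b_2zb_4a_4$. The cycles $a_1a_2b_2z$ and $a_1a_4b_4z$ bound faces, and these faces form a bipartite side of the $4$-cycle arising from $P'$, a contradiction. By symmetry, $z$ is adjacent to no $a_i$. So $P$ and $P'$ have length four, and together with the $4$-face they form a wheel. Its $5$-cycles bound faces, and hence $G$ is the wheel.
\end{proof}

Consider a path in the tree of nodes whose first and last nodes are not wheels. Each wheel on the path is glued to its two neighbors on the path along two $5$-cycles.
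\begin{itemize}
\item If these cycles share a spoke, the wheel is a \emph{bend}. Its two vertices outside the cycles are \emph{spare}.
\item Otherwise the wheel is a \emph{link}, and the cycles are, say, $zb_1a_1a_2b_2$ and $zb_3a_3a_4b_4$.
\end{itemize}
A \emph{flattening} of the path is obtained from the union of its nodes by deleting the spare vertices, and in each link identifying either $zb_1a_1$ with $zb_3a_3$, or $zb_2a_2$ with $zb_4a_4$. The identified spoke is the \emph{seam} of the link. Each wheel turns into two $5$-cycles sharing a path of length two. So a flattening is an assembly without wheels, that is, a plane graph of girth at least five. The other nodes remain induced subgraphs, and each seam separates the nodes before it from those after it.

\section{Precoloring extension}

From now on, a \emph{coloring} means a $(6:2)$-coloring.

\begin{theorem}[Dvořák and Hu~\cite{DH}]\label{thm-DH}
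Let $G$ be a plane triangle-free graph.
\begin{itemize}
\item[(a)] Every coloring of the boundary of a $5$-face extends to $G$.
\item[(b)] For every vertex $x$, some set coloring of $G$ by subsets of $\{1,\ldots,6\}$ gives three colors to $x$ and two to every other vertex.
\end{itemize}
\end{theorem}

A vertex with at most two colored neighbors can always be colored. So (a) also applies to colorings of induced subgraphs of the boundary, and colorings extend to the spare vertices of a bend.

A \emph{kernel} of a set $S$ in a graph $H$ is a set $U$ with $S\subseteq U\subseteq V(H)$ such that every coloring of $H[U]$ agrees on $S$ with a coloring of $H$. Dvořák and Hu proved that graphs of girth at least five that are critical for extending colorings form a strongly hyperbolic family. The linear bound of Postle and Thomas for such families, applied to the sphere with a hole at each vertex of $S$, gives the following.

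\begin{theorem}[\cite{DH2,PT}]\label{thm-kernel}
There is a positive integer $\lambda_0$ such that in a planar graph of girth at least five, every set $S$ has a kernel of size at most $\lambda_0|S|$.
\end{theorem}

\begin{lemma}\label{lem-kernel}
There is a positive integer $\lambda$ such that in an induced subgraph of an assembly, every set $S$ has a kernel of size at most $\lambda|S|$.
\end{lemma}
\begin{proof}
Let $G$ be the assembly, assume $S\ne\emptyset$, and let $U$ be a minimal kernel. Call a wheel \emph{active} if its rim lies in $U$. It suffices to show that there are $O(|S|)$ active wheels. We can then add their rims to $S$ and apply Theorem~\ref{thm-kernel} to $G[U]$ without the edges of these rims.

By minimality, there is no nonempty $D\subseteq U\setminus S$ such that all colorings of $G[U\setminus D]$ extend to $G[U]$. For each vertex of $S$ mark a node containing it, and take the smallest subtree containing the marked nodes. By Theorem~\ref{thm-DH}(a), its nodes cover $U$, so it contains all active wheels. At most $2|S|$ of its nodes are marked or have degree at least three in it, and the others form at most $2|S|$ paths. Fix one of these paths. Its spare vertices are not in $U$, so its active wheels are links. Let $g=10\lambda_0+1$, and suppose for a contradiction that the path has at least $g(4g+3)$ active links.

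A \emph{run} is a sequence of consecutive links, active or not. We choose the seams of a run in order. Whenever some vertex common to all previous seams of the run is not the hub of the current link, we choose the seam to avoid it. At most one vertex is common to the first three seams. So a vertex common to all seams is the hub of every link from the fourth one on. These hubs are then equal already in $G$, as no two vertices of the part between consecutive links are identified.

If some run with $4g$ active links has a common hub $z$, split it into $g$ runs of at least four links and let $Z=\{z\}$. Otherwise, take $g$ consecutive runs with $4g+3$ active links each, and let $Z=\emptyset$. Let $K$ and $K'$ be the gluing cycles just before the first and just after the last link of these runs. Let $F$ be the flattening of the path from $K$ to $K'$, with the seams in each run chosen as above. In both cases, no vertex outside $Z$ lies in all seams of a run. Hence the first seams of the $g$ runs are pairwise disjoint outside $Z$.

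Let $S'=U\cap V(K\cup K')$, and let $D$ consist of the other vertices of $U$ between $K$ and $K'$. The at most ten vertices of $S'$ cannot contain $4g$ rims, so $D\ne\emptyset$. Also, $D\cap S=\emptyset$. Let $\psi$ be a coloring of $G[U\setminus D]$. By Theorem~\ref{thm-DH}(a), $F$ has colorings $\varphi$ and $\varphi'$ that agree with $\psi$ on $U\cap V(K)$ and on $U\cap V(K')$, respectively. They agree with each other on $Z\cap U$.

By Theorem~\ref{thm-kernel}, $S'$ has a kernel of size less than $g$ in $F-(Z\setminus U)$. Outside $Z$, this kernel misses one of the $g$ seams. We can therefore color it by $\varphi$ before that seam and by $\varphi'$ after it. So some coloring of $F-(Z\setminus U)$ agrees with $\psi$ on $S'$, and it yields an extension of $\psi$ to $G[U]$. This contradicts the minimality of $U$.
\end{proof}

\begin{corollary}\label{cor-patch}
Let $H$ be an induced subgraph of an assembly, let $d,m\ge1$ be integers, and let $r=\lambda d+1$. Let $Y,S_1,\ldots,S_m$ be disjoint vertex sets of total size at most $dm$, where the sets $S_i$ are pairwise at distance greater than $2r$ in $H-Y$. Let $B_i$ be the set of vertices within distance $r$ of $S_i$ in $H-Y$. Then some $i$ has the following property. If colorings $\varphi,\varphi'$ of $H$ agree on the neighbors of $B_i$ in $Y$, then some coloring of $H$ equals $\varphi'$ on $S_i$, and equals $\varphi$ on $Y$ and on all $S_j$ with $j\ne i$.
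\end{corollary}
\begin{proof}
The union of the given sets has a kernel of size less than $rm$. So for some $i$ and some $\ell\in\{1,\ldots,r\}$, the kernel has no vertex at distance exactly $\ell$ from $S_i$ in $H-Y$. Color its vertices at smaller distance by $\varphi'$, and the others by $\varphi$.
\end{proof}

Let $\rho(F)=5|V(F)|-3|E(F)|$. To \emph{split} a vertex is to distribute its edges between two new vertices. The \emph{$4$-Ore graphs} are generated from $K_4$ by the following composition of $F_1$ and $F_2$: delete an edge $e$ of $F_1$, split a vertex $y$ of $F_2$ into two non-isolated vertices, and identify them with the ends of $e$.

\begin{theorem}[Kostochka and Yancey~\cite{KY1,KY2}]\label{thm-KY}
Every $4$-critical graph $F$ satisfies $\rho(F)\le2$, with equality exactly for the $4$-Ore graphs.
\end{theorem}

We use this in the manner of~\cite{BKLY}. Two distinct vertices are \emph{tied} if no set of at most five other vertices separates them. A coloring \emph{satisfies} a pair of vertices if it gives them disjoint sets.

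\begin{lemma}\label{lem-pair}
Let $\{s,s'\}$ be a tied pair in an assembly $G$. Let $T\ne\{s,s'\}$ be a tied pair or a set of at most one vertex. Every coloring of $G[T]$ extends to a coloring of $G$ that satisfies $\{s,s'\}$.
\end{lemma}
\begin{proof}
First let $G$ have girth at least five; here the pairs need not be tied. By Euler's formula, planar graphs of girth at least five with at least four vertices have $\rho\ge10$. By Theorem~\ref{thm-KY}, $G$ remains $3$-colorable after adding any two edges. This settles the case $|T|\le1$, so let $T=\{u,v\}$. Split the six colors into two triples, each containing one color of $u$ and one color of $v$. We color with each triple separately. As $G+ss'+uv$ is $3$-colorable, it remains to show that for non-adjacent $u$ and $v$, identifying them in $G+ss'$ gives a $3$-colorable graph.

Otherwise, some $4$-critical graph $F$ can be turned into a planar graph of girth at least five by splitting a vertex and deleting an edge. These operations raise $\rho$ by $5$ and by $3$, so $F$ is a $4$-Ore graph. Take a smallest $4$-Ore graph $F$ with this property. If $F=K_4$, the result must be $C_5$. This is impossible, since the two new vertices are non-adjacent and have no common neighbor. So $F$ is composed of $F_1$ and $F_2$. As $\rho(F_1-e)=5$, the vertex we split is in $F_1$. By a straightforward induction, every $4$-Ore graph minus a vertex contains a triangle. Hence the edge we delete is in $F_2-y$. But then $F_1$ has the property as well, a contradiction.

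Now let $G$ be any assembly. A tied pair lies in a common node, since gluing cycles have five vertices. If two vertices of a wheel are on none of its $5$-faces together, then two opposite spokes separate them. So there are nodes $N\supseteq T$ and $N'\supseteq\{s,s'\}$ that are not wheels. Flatten the path from $N$ to $N'$, keeping the two pairs distinct as follows. Say $s\notin T$. If the first node containing $s$ is a link, choose its seam to avoid $s$. Then $s$ is identified with no other vertex of $N$. Apply the first case to the flattening, pull the coloring back, and extend it to the spare vertices and the remaining nodes by Theorem~\ref{thm-DH}(a).
\end{proof}

Next we satisfy many pairs at once, in the spirit of coloring with requests~\cite{DNP}. We use the boundedness of the weak coloring numbers of planar graphs~\cite{KiY} in the following form, where $R(x)$ is the set of vertices weakly $\ell$-reachable from $x$.

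\begin{lemma}\label{lem-wcol}
For every $\ell$ there is an integer $\kappa(\ell)$ as follows. The vertices $x$ of any planar graph can be assigned sets $R(x)$ of at most $\kappa(\ell)$ vertices, so that every path of length at most $\ell$ with ends $x$ and $x'$ meets $R(x)\cap R(x')$.
\end{lemma}

We also need a standard consequence of Euler's formula. Consider disjoint connected subgraphs of a planar graph, all disjoint from a set $Y$. At most $2|Y|$ of them have three or more neighbors in $Y$, and at most $3|Y|$ different pairs occur as their neighborhoods in $Y$.

An \emph{overlay} of an assembly $G$ is a planar graph $G^+$ with $V(G^+)\subseteq V(G)$ that contains $G[V(G^+)]$, and whose edges all join pairs tied in $G$. Two vertices joined by six internally disjoint paths of $G^+$ are tied in $G$. Indeed, after at most five vertices are deleted, no edge of $G^+$ joins different components of what remains of $G$.

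\begin{lemma}\label{lem-flex}
There is $\eta\in(0,1)$ as follows. Let $G^+$ be an overlay of an assembly $G$, let $H=G[V(G^+)]$, and let $T$ be a clique of $G^+$ of size at most two. Every coloring of $G[T]$ extends to a random coloring of $H$ that satisfies each edge of $G^+$ other than $T$ with probability at least $\eta$.
\end{lemma}
\begin{proof}
Given a coloring $\varphi$ of $H$ and $S\subseteq V(H)$, call an edge of $G^+$ \emph{blocked} if no coloring of $H$ that agrees with $\varphi$ on $S$ satisfies it. We claim that the set $A$ of blocked edges has size at most $C|S|$, for an absolute constant $C$.

Assume $A\ne\emptyset$. As in~\cite{DM}, we first make many elements of $A$ distant by deleting few vertices. Let $r=3\lambda+1$ and $\kappa=2\kappa(2r)$. Apply Lemma~\ref{lem-wcol} to $G^+$ with $\ell=2r$, and let $R(ss')=R(s)\cup R(s')$. The \emph{load} of a vertex $z$ is the number of $e\in A$ with $z\in R(e)$. Let $L_0=1$ and $L_{j+1}=50\kappa^2(\kappa+1)L_j$. For each $e\in A$ there is $j\in\{0,\ldots,\kappa\}$ such that no vertex of $R(e)$ has load in $(L_j,L_{j+1}]$. Fix a $j$ that works for at least $|A|/(\kappa+1)$ edges, and let $Y_0$ be the set of vertices of load greater than $L_{j+1}$. From these edges, greedily select a set $A'$ for which the sets $R(e)\setminus Y_0$ are disjoint. Then
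$$|A'|\ge\frac{|A|}{\kappa(\kappa+1)L_j}\qquad\text{and}\qquad |Y_0|\le\frac{\kappa|A|}{L_{j+1}}\le\frac{|A'|}{50}.$$
The claim follows if $|S|>|A'|/50$. Otherwise $Y=Y_0\cup S$ has size at most $|A'|/25$, and we derive a contradiction.

Discard the at most $3|Y|$ edges of $A'$ inside $Y$. For each other $e\in A'$, take the ball of radius $r$ around $e\setminus Y$ in $G^+-Y$, and let $Y_e$ be its neighborhood in $Y$. These balls are connected and disjoint, and $e\cap Y\subseteq Y_e$. Discard the at most $2|Y|$ edges with $|Y_e|\ge3$, and the at most $15|Y|$ edges for which $Y_e$ is a pair occurring at most five times. At least $|A'|/5\ge|Y|$ edges remain. For each of them, $Y_e$ is a tied pair other than $e$ or has size at most one. By Lemma~\ref{lem-pair}, some coloring agrees with $\varphi$ on $Y_e$ and satisfies $e$. Corollary~\ref{cor-patch}, with $d=3$ and the sets $e\setminus Y$, now shows that one of these edges is not blocked. This proves the claim.

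Give the edges of $G^+$ other than $T$ arbitrary non-negative weights, and process them from the heaviest. Start with $S=T$ and its given coloring. If the current edge is not blocked, \emph{accept} it: pass to a coloring that satisfies it and is unchanged on $S$, and add its ends to $S$. The first edge is accepted by Lemma~\ref{lem-pair}, and blocked edges stay blocked. So if $a$ of the first $m\ge1$ edges are accepted, then $m-a\le C(2a+2)\le4Ca$. As this holds for every $m$, the final coloring satisfies edges carrying at least a fraction $\eta=1/(4C+1)$ of the weight. The minimax theorem gives the required distribution.
\end{proof}

\section{Separating the weights}

In this section, $G$ is an assembly with positive vertex weights $w$ of total $W$. Consider an overlay $G^+$ and a partition $P_1,\ldots,P_m$ of $V(G^+)$. Let $T_i$ be the set of neighbors of $P_i$ in $G^+$ that lie in earlier parts. Let $H_i$ be $G[P_i\cup T_i]$ with $T_i$ made into a clique. The partition is a \emph{decomposition} if each $T_i$ is a clique of $G^+$ of size at most two and each $H_i$ is triangle-free. In that case $H_i\subseteq G^+$ is planar. Deleting vertices from a decomposition gives a decomposition.

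\begin{lemma}\label{lem-dec}
For every $\eps\in(0,1)$ there is a positive integer $\beta(\eps)$, independent of $G$ and $w$, as follows. Some overlay of weight at least $(1-\eps)W$ has a decomposition in which the weights within each part differ by a factor of at most $\beta(\eps)$.
\end{lemma}
\begin{proof}
Let $h=\lceil6/\eps\rceil$ and $c=h(3h+1)$. From any planar graph with vertex weights at most $M$, we can delete at most an $\eps/3$ fraction of the weight so that all components have weight at most $cM$. To see this, follow Baker~\cite{Ba} and delete the lightest residue class modulo $h$ of breadth-first layers. The rest has a rooted tree decomposition with bags of size at most $3h+1$. Repeatedly take a lowest bag which together with its descendants has weight greater than $cM$, delete it, and set aside the remaining vertices of its descendants. Each of the two stages deletes at most a $1/h$ fraction of the weight.

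Let $Q=\lceil120c/\eps\rceil$ and $\beta(\eps)=Q^h$. Group the vertices of $G$ by $\lfloor\log_Qw(v)\rfloor$ modulo $h$, and delete the lightest group. The remaining vertices fall into \emph{classes}, such that weights differ by a factor of at most $Q^h$ within a class and at least $Q$ between classes. Let $G^+$ initially be the subgraph they induce.

We process the classes from the lightest. Let $M$ be the largest weight in the current class $C$, and let $Y$ be the union of the heavier classes. Apply the first paragraph to $G^+[C]$, and consider the resulting components. Delete those with at least three neighbors in $Y$. For each pair $\{u,v\}\subseteq Y$, delete six of the components whose neighborhood in $Y$ is $\{u,v\}$, or all of them if there are fewer. Include among them the at most two that contain a common neighbor of $u$ and $v$ in $G$. If a component with this neighborhood remains, add the edge $uv$ if absent, drawing it through a deleted component. The pair is tied, so $G^+$ is still an overlay.

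The components deleted for $C$ have weight at most $20cM|Y|$. The maxima $M$ of the classes lighter than a vertex $v$ sum to at most $2w(v)/Q$. So all deleted components together weigh at most $40cW/Q\le\eps W/3$, and the total deleted weight is at most $\eps W$. The remaining components, ordered from the heaviest class to the lightest, form the decomposition.
\end{proof}

We now choose $\eps$ so that the extra colors outweigh the deleted vertices. Let $\tau=\eta/9$, with $\eta$ from Lemma~\ref{lem-flex}.

\begin{lemma}\label{lem-gain}
There is an absolute constant $\eps_0>0$ as follows. For some $\eps\ge\eps_0$, there are an overlay of weight at least $(1-2\eps)W$, a decomposition $P_1,\ldots,P_m$ of it, and set colorings $\gamma_i$ of $H_i$ by subsets of $\{1,\ldots,6\}$ of size at most three, such that $|\gamma_i(v)|=2$ for $v\in T_i$ and
$$\sum_i\sum_{v\in P_i}w(v)\bigl(|\gamma_i(v)|-2\bigr)\ge12\eps W/\tau.$$
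\end{lemma}
\begin{proof}
For a positive integer $L$, let $r=\lambda(L+2)+2$, $\kappa=\kappa(2r)$ and $M_0=1$. For $0\le j\le\kappa$, let
$$\eps_j=\frac{\tau}{100\kappa(\kappa+1)M_j}\qquad\text{and}\qquad M_{j+1}=\lceil\kappa\beta(\eps_j)/\eps_j\rceil.$$
Let $L^+=L+\max_j\beta(\eps_j)$. We only consider the first $48$ values of $L$ in the sequence $1,1^+,(1^+)^+,\ldots$, and we let $\eps_0$ in the statement be the least of all the associated numbers $\eps_j$.

List the neighbors of a vertex $x$ as $y_1,y_2,\ldots$ by non-increasing weight, and let
$$D_L(x)=\sum_{L<\ell\le L^+}\min\{w(x),w(y_\ell)\}.$$
Since $G$ is $3$-degenerate, $\sum_{xy\in E(G)}\min\{w(x),w(y)\}\le3W$. So one of the $48$ values satisfies $\sum_xD_L(x)\le W/8$, and we fix this $L$. The vertices with $D_L(x)\le w(x)/4$ have total weight at least $W/2$.

Apply Lemma~\ref{lem-wcol} to $G$ with $\ell=2r$. For $z\in R(x)$, the \emph{rank} of $x$ at $z$ is the number of vertices $x'$ with $z\in R(x')$ and $w(x')\ge w(x)$. Each vertex has at most $\kappa$ ranks. Hence there are $j\le\kappa$ and a set $X_0$ of weight at least $W/(2\kappa+2)$, such that each $x\in X_0$ has $D_L(x)\le w(x)/4$ and no rank in $(M_j,M_{j+1}]$. Let $\eps=\eps_j$ and $\beta=\beta(\eps)$.

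Take the decomposition from Lemma~\ref{lem-dec}, and also delete every vertex $z$ with $\kappa w(z)\le\eps w(\{x:z\in R(x)\})$. These vertices weigh at most $\eps W$ in total. The set $X_1$ of surviving vertices of $X_0$ has weight at least $W/(4\kappa+4)$.

Consider $x\in X_1\cap P_i$. If $y_\ell\in P_i$ for some $\ell>L^+$, then $D_L(x)\ge(L^+-L)w(x)/\beta\ge w(x)$, which is false. Hence the neighbors of $x$ in $P_i$ outside the set $S_x=P_i\cap\{y_1,\ldots,y_L\}$ have total weight at most $w(x)/4$.

Next let $z\in R(x)\cap P_i$. A rank of $x$ at $z$ greater than $M_{j+1}$ would give $w(\{x':z\in R(x')\})\ge M_{j+1}w(z)/\beta\ge\kappa w(z)/\eps$, and $z$ would have been deleted. So this rank is at most $M_j$. It follows that fewer than $\kappa M_j$ other vertices of weight at least $w(x)$ are within distance $2r$ of $x$ in $G[P_i]$. Selecting greedily from the heaviest, we can partition $X_1$ into $\kappa M_j$ sets, in each of which the vertices of any part $P_i$ are pairwise at distance greater than $2r$ in $G[P_i]$. The heaviest of these sets, $X$, satisfies
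$$w(X)\ge\frac W{4\kappa(\kappa+1)M_j}=25\eps W/\tau.$$

Fix $i$, give the vertices of $T_i$ disjoint pairs of colors, and let $H=G[P_i\cup T_i]-X$. We claim that for every $X'\subseteq X\cap P_i$, this precoloring extends to $H$ so that for each $x\in X'$, at most three colors appear on $S_x$ and the neighbors of $x$ in $T_i$. For $|X'|\le1$, apply Theorem~\ref{thm-DH}(b) to $H_i$ and permute the colors. In general, apply Corollary~\ref{cor-patch} with $d=L+2$, $Y=T_i$ and the sets $S_x$ for $x\in X'$. For the vertex $x$ that it provides, combine the colorings for $X'\setminus\{x\}$ and for $\{x\}$. The claim follows by induction.

Take $X'=X\cap P_i$. For each $x\in X'$, remove all colors from its neighbors in $P_i\setminus S_x$, and give $x$ three colors. This defines $\gamma_i$. Each $x\in X$ together with its neighbors contributes at least $w(x)-2w(x)/4$ to the sum in the statement, so the sum is at least $w(X)/2$.
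\end{proof}

\section{Independent sets}

It remains to combine the colorings of the parts.

\begin{lemma}\label{lem-final}
Every assembly with positive vertex weights of total $W$ has an independent set of weight at least $(1/3+\eps_0)W$, where $\eps_0$ is the absolute constant of Lemma~\ref{lem-gain}.
\end{lemma}
\begin{proof}
Take the overlay $G^+$, the decomposition and the colorings $\gamma_i$ from Lemma~\ref{lem-gain}. We build a random independent set $I$ of $G$, processing $P_1,\ldots,P_m$ in order. For all vertices $v$ and edges $ss'$ of $G^+$ in the processed parts, we maintain
\begin{equation}\label{eq-inv}
\Pr[v\in I]\le\frac13+\frac\tau6\qquad\text{and}\qquad\Pr[s,s'\in I]\le\frac13-\tau.
\end{equation}

Suppose that $T_i=\{u,v\}$, and let $q=\Pr[u,v\in I]$. Note that $q=0$ if $uv\in E(G)$. Choose a set coloring of $G[P_i\cup T_i]$ as follows.
\begin{itemize}
\item With probability $3q$, use Lemma~\ref{lem-flex} with equal sets on $u$ and $v$.
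\item With probability $1-3\tau-3q$, which is non-negative by~\eqref{eq-inv}, use Lemma~\ref{lem-flex} with disjoint sets on $u$ and $v$.
\item With probability $\tau$ each, use the set coloring of $H_i$ from Theorem~\ref{thm-DH}(b) with $x=u$, the one with $x=v$, or $\gamma_i$.
\end{itemize}
Let $J$ be the set of vertices that have a uniformly chosen color from $\{1,\ldots,6\}$. Then $\Pr[u\in J]=\Pr[v\in J]=1/3+\tau/6$ and $\Pr[u,v\in J]=q$. By~\eqref{eq-inv}, we can couple $I$ and $J$ so that $I\cap T_i\subseteq J$. We add $J\cap P_i$ to $I$, which keeps it independent. If $|T_i|\le1$, we do the same with $q=0$, using an ordinary coloring in place of Theorem~\ref{thm-DH}(b) for each missing vertex.

A vertex of $P_i$ can have three colors only in $\gamma_i$, so the first inequality of~\eqref{eq-inv} is preserved. A newly processed edge $ss'$ of $G^+$ lies in $P_i\cup T_i$ and differs from $T_i$. As $\eta=9\tau$ and $\tau<1/9$,
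$$\Pr[s,s'\in I]\le\Pr[s,s'\in J]\le\frac{(1-3\tau)(1-\eta)}3+\frac{3\tau}2\le\frac13-\tau.$$
So the construction can be completed. By Lemma~\ref{lem-gain}, the expected weight of $I$ is at least
\[
\frac{(1-2\eps)W}3+\frac\tau6\cdot\frac{12\eps W}\tau\ge\Bigl(\frac13+\eps_0\Bigr)W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sep}]
Let $Z$ meet all separating $4$-cycles of $G$. We can assume that $|Z|=t$ and $\eps_0\le1/6$. By Lemmas~\ref{lem-assembly} and~\ref{lem-final}, some random independent set of $G-Z$ contains each of its vertices with probability at least $1/3+\eps_0$. Use this set with probability $1/(3t+1)$. For each $x\in Z$, with probability $3/(3t+1)$ use instead a random color class of the set coloring of $G$ from Theorem~\ref{thm-DH}(b). Every vertex of $G$ is then chosen with probability at least $1/3+\eps_0/(3t+1)$. Hence $\chi_f(G)\le3-6\eps_0/(3t+1)$, and we can take $\delta=2\eps_0$.
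\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} B.~S. Baker, Approximation algorithms for NP-complete problems on planar graphs, J. ACM 41 (1994).
\bibitem{BKLY} O.~V. Borodin, A.~V. Kostochka, B.~Lidický and M.~Yancey, Short proofs of coloring theorems on planar graphs, European J. Combin. 36 (2014).
\bibitem{DH} Z.~Dvořák and X.~Hu, Fractional coloring of planar graphs of girth five, SIAM J. Discrete Math. 34 (2020); arXiv:1809.05439.
\bibitem{DH2} Z.~Dvořák and X.~Hu, $(3a:a)$-list-colorability of embedded graphs of girth at least five, SIAM J. Discrete Math. 34 (2020); arXiv:1805.11507.
\bibitem{DKT} Z.~Dvořák, K.~Kawarabayashi and R.~Thomas, Three-coloring triangle-free planar graphs in linear time, ACM Trans. Algorithms 7 (2011).
\bibitem{DMMP} Z.~Dvořák, T.~Masařík, J.~Musílek and O.~Pangrác, Triangle-free planar graphs with the smallest independence number, arXiv:1606.06265.
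\bibitem{DM} Z.~Dvořák and M.~Mnich, Large independent sets in triangle-free planar graphs, SIAM J. Discrete Math. 31 (2017).
\bibitem{DNP} Z.~Dvořák, S.~Norin and L.~Postle, List coloring with requests, J. Graph Theory 92 (2019).
\bibitem{DSV} Z.~Dvořák, J.-S. Sereni and J.~Volec, Fractional coloring of triangle-free planar graphs, Electron. J. Combin. 22 (2015), P4.11.
\bibitem{DV} Z.~Dvořák and J.~Venters, Triangle-free planar graphs with small independence number, arXiv:1702.02888.
\bibitem{Gr} H.~Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 8 (1959).
\bibitem{Jo} K.~F. Jones, Minimum independence graphs with maximum degree four, in Graphs and Applications, Wiley, 1985.
\bibitem{KiY} H.~A. Kierstead and D.~Yang, Orderings on graphs and game coloring number, Order 20 (2003).
\bibitem{KZ} W.~Klostermeyer and C.-Q. Zhang, $(2+\epsilon)$-coloring of planar graphs with large odd-girth, J. Graph Theory 33 (2000).
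\bibitem{KY1} A.~Kostochka and M.~Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, Combinatorica 34 (2014).
\bibitem{KY2} A.~Kostochka and M.~Yancey, A Brooks-type result for sparse critical graphs, Combinatorica 38 (2018); arXiv:1408.0846.
\bibitem{PT} L.~Postle and R.~Thomas, Hyperbolic families and coloring graphs on surfaces, Trans. Amer. Math. Soc. Ser. B 5 (2018); arXiv:1609.06749.
\bibitem{ST} R.~Steinberg and C.~A. Tovey, Planar Ramsey numbers, J. Combin. Theory Ser. B 59 (1993).
\end{thebibliography}

\end{document}
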